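\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,algorithm,algpseudocode}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inte}{\mathrm{int}}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\BRcom}{\mathcal{BR}}

\begin{document}

\title[A Short Analysis of Branch-and-Cut for Mixed-Integer Games]
{A Short Analysis of Branch-and-Cut for\\
  Mixed-Integer Nash Equilibrium Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Duguet, Harks, Schmidt, and Schwarz gave a branch-and-cut method for
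  pure equilibria of mixed-integer games. They proved that it is correct
  and that it terminates on standard Nash equilibrium problems with
  finitely many best-response sets. We give a short, self-contained proof
  of this result and of its two applications. We also prove their theorems
  on intersection cuts and on a fallback strategy for generalized games.
  Both termination theorems follow from one inequality that holds in every
  game. Concave costs are handled by sorting strategies according to their
  tight constraints, and intersection cuts by one use of Jensen's
  inequality. The algorithm is unchanged and no hypothesis is added.
\end{abstract}

\keywords{Nash equilibrium problems, Mixed-integer games, Branch-and-cut,
  Finite termination, Intersection cuts}
\subjclass[2020]{90C11, 90C57, 91A10}

\maketitle

\section{Introduction}

Games whose players solve mixed-integer optimization problems model
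competition over indivisible goods and discrete investments. Their
algorithmic study has grown quickly since the work of \citet{Koeppe11}.
Such a game need not have a pure Nash equilibrium (NE), so an exact method
must be able to certify that there is none. Moreover, continuous variables
allow infinitely many strategy profiles, so discarding candidates one at a
time does not by itself give a finite method.

\subsection{Our Contribution}

We study the branch-and-cut (B\&C) method of \citet{DHSS25a}. It applies to
standard Nash equilibrium problems (NEPs), in which the strategy sets are
fixed, and to generalized ones (GNEPs), in which they vary with the rivals'
decisions. The main result on this method is that it is correct and that it
terminates on every NEP with finitely many best-response sets
(Theorems~\ref{thm:correct} and~\ref{thm:nep} below). Two broad classes of
games have this property (Lemma~\ref{lem:classes}). For GNEPs, the same
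authors prove that intersection cuts exist (Theorem~\ref{thm:ic}) and that
a fallback strategy terminates (Theorem~\ref{thm:fallback}), each under
further assumptions.

We prove all of these statements from the definitions, with no restriction
on how ties between best responses are broken. The correctness argument is
the original one in condensed form. The rest is simplified in three ways.
\begin{enumerate}[label=(\roman*)]
\item We separate the number of cuts from their validity. Once a strategy
  has produced a cut, it is not a best response at any later point at which
  the same player receives a cut. This takes one line and holds in every
  GNEP. It replaces two claims, a pigeonhole argument over the players, and
  the adaptation of these to the fallback strategy.
\item For concave costs, we sort the strategies of one player into finitely
  many types. We do not decompose joint best-response sets, and we need
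  neither faces nor relative interiors. This also shows that each type
  produces at most one cut on a path of the tree.
\item For intersection cuts, we write down a convex function that is~$0$ at
  the node solution and at least~$1$ at every equilibrium. Jensen's
  inequality then replaces three lemmas on equilibrium-free sets and an
  argument with interiors, closures, and recession directions.
\end{enumerate}

\subsection{Related Work}

The closest work is \citet{DHSS25a}, to whom the algorithm, the cuts, and
the theorems are due. We refer to the version that contains the fallback
strategy. Their termination proof evaluates an old cut at a later iterate
with the same joint best-response set, and our Lemma~\ref{lem:key} starts
from the same evaluation. \citet{DHSS25b} treat approximate equilibria
using a different node problem. They already state the finiteness
hypothesis player by player.

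Generating constraints from optimal solutions of an inner problem is
classical; see \citet{BF76}. \citet{Harwood21} apply this scheme to
nonconvex games. For finite integer games, \citet{DS23} derive cuts from
best responses, and \citet{Hao26} extend them to shared constraints by
imposing a cut only where its deviation is feasible. The function in our
proof of Theorem~\ref{thm:ic} encodes the same condition. In finite games,
termination follows from the finiteness of the set of profiles, which is
not available here.

Intersection cuts go back to \citet{Tuy64}, \citet{Balas71}, and
\citet{Glover73}, and \citet{FLMS18} use them in bilevel optimization.
Deriving them from a function that describes the convex set is also an
established idea; see \citet{CCDLM15}. What we add is a suitable function
for games. Finally, the step in Lemma~\ref{lem:classes} that prolongs a
segment beyond a minimizer of a concave function is standard
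\citep[Theorem~32.1]{Rock70}. It also appears in
\citet[Appendix~A]{DHSS25a} and in \citet{Hao26}.

\section{Problem Statement}

Let $N=\{1,\dots,n\}$ be the set of players. Given the rivals'
strategies~$x_{-i}$, player~$i$ minimizes her cost $\pi_i(x_i,x_{-i})$ over
\[
  X_i(x_{-i}) := \{x_i\in\Z^{k_i}\times\R^{l_i} : g_i(x_i,x_{-i})\le 0\}.
\]
The function $\pi_i$ and the components $g_{i,1},\dots,g_{i,m_i}$ of $g_i$
are real-valued on $\prod_{j\in N}\R^{k_j+l_j}$. We write
$X(x):=\prod_{i}X_i(x_{-i})$. The set of feasible profiles is
$W:=\{x: x\in X(x)\}$, and $\hat W:=\{x : g_i(x)\le0 \text{ for all } i\}$
is its continuous relaxation. The projection of $\hat W$ to the variables
$x_{-i}$ is $\hat W_{-i}$. A superscript ``int'' selects the coordinates
that are required to be integer. We keep the standing assumption of
\citet{DHSS25a}.

\begin{assumption}\label{ass:standing}\hfill
  \begin{enumerate}[label=(\roman*)]
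  \item The sets $X(x)$, $x\in W$, are compact.
  \item The set $\hat W$ is compact, and $W\neq\emptyset$.
  \item Each $\pi_i$ is bounded on $\hat W$ and lower semicontinuous on
    $\R^{k_i+l_i}\times\hat W_{-i}$. For each $y_i$, the function
    $\pi_i(y_i,\cdot)$ is continuous on $\hat W_{-i}$.
  \end{enumerate}
\end{assumption}

Thus the set $W^\inte:=\{x^\inte:x\in W\}$ of integer profiles is finite.
For $x\in W$, the minimum in
\[
  \Phi_i(x):=\min_{y_i\in X_i(x_{-i})}\pi_i(y_i,x_{-i}),
  \qquad
  \BR_i(x):=\argmin_{y_i\in X_i(x_{-i})}\pi_i(y_i,x_{-i})
\]
is attained, and $\Phi_i(x)\le\pi_i(x)$. A profile $x\in W$ is an \emph{NE}
if equality holds for all~$i$ or, equivalently, if
$\sum_i\pi_i(x)=\sum_i\Phi_i(x)$. In this case, $(x,\pi(x))$ is called an
\emph{equilibrium tuple}, where $\pi:=(\pi_i)_{i\in N}$.

The minimizers of $\sum_i\pi_i(y_i,x_{-i})$ over $y\in X(x)$ form the joint
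best-response set $\BR(x)=\prod_i\BR_i(x)$. We put
\[
  \BRcom:=\{\BR(x):x\in W\},\qquad \BRcom_i:=\{\BR_i(x):x\in W\}.
\]
A nonempty product determines its factors, so
$|\BRcom_i|\le|\BRcom|\le\prod_j|\BRcom_j|$.

\section{The Algorithm}

The method works with points $z=(x,\eta)$, where $\eta_i$ estimates
$\Phi_i(x)$. Fix $\eta^+\in\R^N$ with $\pi(x)\le\eta^+$ for every NE~$x$,
for example $\eta_i^+=\sup_W\pi_i$. Node~$t$ of the search tree carries the
problem
\begin{equation}\label{eq:node}\tag{$\mathcal R_t$}
  \min\Big\{\sum_{i\in N}\big(\pi_i(x)-\eta_i\big) : (x,\eta)\in F_t\Big\}.
\end{equation}
The set $F_t$ is given by $x\in\hat W$, $\eta\le\eta^+$, $x^\inte\in Q_t$,
and the cuts added so far at $t$ and its ancestors. Here, $Q_t$ is a box
with integer bounds, which at the root is large enough to be redundant.

\begin{definition}
  A \emph{non-NE-cut} for a solution $z^*$ of \eqref{eq:node} is an
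  inequality that holds for all equilibrium tuples in $F_t$, fails
  at~$z^*$, and defines a closed subset of $\hat W\times\R^N$. It is
  \emph{globally valid} if it holds for all equilibrium tuples.
\end{definition}

With such cuts, $F_t$ is closed. The objective is lower semicontinuous, and
its sublevel sets in $F_t$ are bounded because $\hat W$ and $\pi(\hat W)$
are bounded and $\eta\le\eta^+$. Hence \eqref{eq:node} has a solution
whenever it is feasible.

Starting at the root, the B\&C method applies Algorithm~\ref{alg:node} to
the open nodes in any order. If none is left, it reports that there is
no~NE. As in \citet{DHSS25a}, all subproblems are assumed to be solved
exactly.

\begin{algorithm}[ht]
  \caption{Treatment of node $t$ \citep{DHSS25a}}\label{alg:node}
  \begin{algorithmic}[1]
    \State If \eqref{eq:node} is infeasible or has positive value, prune
    $t$ and leave the node.\label{step:solve}
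    \State Take an optimal solution $z^*=(x^*,\eta^*)$ of \eqref{eq:node}.
    \State If $x^*\notin W$, branch on a fractional integer variable and
    leave the node.
    \State Compute some $y^*\in\BR(x^*)$.
    \State If $\sum_i\pi_i(x^*)=\sum_i\pi_i(y_i^*,x^*_{-i})$, return $x^*$
    and end the search.\label{step:return}
    \State Add a non-NE-cut for $z^*$ and go to
    Step~\ref{step:solve}.\label{step:cut}
  \end{algorithmic}
\end{algorithm}

Every branching, here and in Section~\ref{sec:fallback}, replaces $Q_t$ by
finitely many proper subboxes with integer bounds that cover its integer
points. Each child has fewer integer points than its parent, so the tree is
finite. \emph{The method therefore terminates if every node receives only
finitely many cuts.}

\begin{theorem}\label{thm:correct}
  If the B\&C method terminates, then it returns an NE or correctly reports
  that there is none.
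\end{theorem}
\begin{proof}
  Step~\ref{step:return} returns only equilibria. Conversely, any
  equilibrium tuple is feasible at the root. At a node where it is
  feasible, it survives every cut, passes to a child upon branching, and
  prevents pruning because its objective value is~$0$. So if an NE exists,
  the method never runs out of open nodes.
\end{proof}

\section{Cuts and Finite Termination}

In Step~\ref{step:cut}, the node value is at most $0$ and $x^*\in W$ is not
an NE. This means
\[
  \sum_{i\in N}\eta_i^*\ \ge\ \sum_{i\in N}\pi_i(x^*)\ >\
  \sum_{i\in N}\Phi_i(x^*),
\]
so the set $N^*:=\{i:\eta_i^*>\Phi_i(x^*)\}$ is nonempty. The
\emph{best-response cut} of a player $i\in N^*$ is
\begin{equation}\label{eq:brcut}
  \eta_i\le\pi_i(y_i^*,x_{-i}).
\end{equation}
The following lemma holds in every GNEP and gives both termination
theorems.

\begin{lemma}\label{lem:key}\hfill
  \begin{enumerate}[label=(\alph*)]
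  \item The cut \eqref{eq:brcut} fails at $z^*$, defines a closed subset of
    $\hat W\times\R^N$, and holds for the tuple of every NE $\bar x$ with
    $y_i^*\in X_i(\bar x_{-i})$.
  \item On any path from the root, player $i$ receives at most
    $|\BRcom_i|$ best-response cuts.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) The three assertions follow, in this order, from
  $\eta_i^*>\Phi_i(x^*)=\pi_i(y_i^*,x_{-i}^*)$, from the continuity of
  $\pi_i(y_i^*,\cdot)$, and from the definition of an NE.

  (b) Let the $s$-th cut of player $i$ on the path come from the node
  solution $(x^s,\eta^s)$ and the strategy $y^s\in\BR_i(x^s)$. For $r<s$,
  this node solution satisfies the $r$-th cut, so
  \begin{equation}\label{eq:key}
    \pi_i(y^r,x^s_{-i})\ \ge\ \eta_i^s\ >\ \Phi_i(x^s).
  \end{equation}
  Thus $y^r$ lies in $\BR_i(x^r)$ but not in $\BR_i(x^s)$, and the sets
  $\BR_i(x^1),\BR_i(x^2),\dots$ are pairwise distinct.
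\end{proof}

\subsection{Standard Nash Equilibrium Problems}

In an NEP, the set $X_i(x_{-i})=X_i$ does not depend on $x_{-i}$.

\begin{theorem}\label{thm:nep}
  In an NEP, a best-response cut is always available in
  Step~\ref{step:cut}, and every such cut is a globally valid non-NE-cut.
  If $\BRcom$ is finite, then the B\&C method with these cuts terminates,
  and it returns an NE or correctly reports that there is none.
\end{theorem}
\begin{proof}
  We have $N^*\ne\emptyset$, and $y_i^*\in X_i$ is feasible against every
  profile. So Lemma~\ref{lem:key}(a) gives the first statement. By
  Lemma~\ref{lem:key}(b), each node receives at most
  $\sum_i|\BRcom_i|<\infty$ cuts. Hence the method terminates, and
  Theorem~\ref{thm:correct} applies.
\end{proof}

We next verify the finiteness hypothesis for the two classes of
\citet{DHSS25a}. We allow a subset $U$ of the profiles so that the lemma
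also serves in Section~\ref{sec:fallback}.

\begin{lemma}\label{lem:classes}
  Let $i\in N$ and $\emptyset\ne U\subseteq W$, and let $X_i(x_{-i})$ be
  the same set $X_i$ for all $x\in U$. Then $\{\BR_i(x):x\in U\}$ is finite
  in each of the following cases.
  \begin{enumerate}[label=(\roman*)]
  \item We have $X_i=\{y\in\Z^{k_i}\times\R^{l_i}:Ay\le b\}$ and, for all
    $x\in U$ and $\xi\in\Z^{k_i}$, the function $\pi_i(\cdot,x_{-i})$ is
    concave on $\{y\in X_i:y^\inte=\xi\}$.
  \item For $x\in U$, the restriction of $\pi_i(\cdot,x_{-i})$ to $X_i$
    depends only on $x_{-i}^\inte$.
  \end{enumerate}
  In particular, if every player of an NEP satisfies (i) or (ii) with
  $U=W$, then $\BRcom$ is finite and the B\&C method with best-response
  cuts terminates.
\end{lemma}
\begin{proof}
  In case (ii), $\BR_i(x)$ is determined by $x^\inte$, which takes finitely
  many values.

  In case (i), let the \emph{type} of $y\in X_i$ consist of $y^\inte$ and
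  the set of rows of $Ay\le b$ that are tight at~$y$. Since $X_i$ is
  bounded, there are finitely many types. It suffices to show that if
  $y\in\BR_i(x)$ and $y'\in X_i$ have the same type, then $y'\in\BR_i(x)$.
  For small $\mu>0$, the point $w:=y+\mu(y-y')$ lies in~$X_i$, because its
  integer part is that of $y$, tight rows stay tight, and slack rows stay
  slack. Since $(1+\mu)y=w+\mu y'$, concavity gives
  \[
    (1+\mu)\Phi_i(x)\ \ge\ \pi_i(w,x_{-i})+\mu\,\pi_i(y',x_{-i})
    \ \ge\ \Phi_i(x)+\mu\,\pi_i(y',x_{-i}).
  \]
  Hence $\pi_i(y',x_{-i})\le\Phi_i(x)$, as required.
\end{proof}

\begin{remark}
  Suppose that player $i$ of an NEP satisfies (i) with $U=W$ and has $T_i$
  types. By \eqref{eq:key}, the set $\BR_i(x^s)$ contains $y^s$ but no
  earlier $y^r$, so the strategies $y^1,y^2,\dots$ have distinct types. She
  therefore receives at most $T_i$ cuts on a path, whereas counting all
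  unions of types would give only $2^{T_i}$. If each cut is passed on to
  all nodes, the bound $T_i$ holds for the entire run.
\end{remark}

\subsection{Generalized Nash Equilibrium Problems}

In a GNEP, $y_i^*$ may be infeasible against an equilibrium, so
\eqref{eq:brcut} need not be valid. \citet{DHSS25a} use the following cut
instead.

Suppose that, in Step~\ref{step:cut}, $F_t\subseteq\R^d$ is a polyhedron
and $z^*$ is one of its vertices. Choose $d$ linearly independent
constraints that are tight at $z^*$. Their slacks
$\lambda_1(z),\dots,\lambda_d(z)$ are affine in $z$, vanish at $z^*$, and
are nonnegative on~$F_t$. They satisfy $z=z^*+\sum_j\lambda_j(z)\,r_j$,
where $r_1,\dots,r_d$ are the corresponding rays of the LP basis cone. For
$i\in N^*$ and $\varepsilon>0$, let
\begin{align*}
  S&:=\{(x,\eta):\eta_i\ge\pi_i(y_i^*,x_{-i}),\
     g_{i,k}(y_i^*,x_{-i})\le\varepsilon\text{ for all }k\},\\
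  \alpha_j&:=\sup\{\alpha\ge0: z^*+\alpha r_j\in S\}.
\end{align*}
With $1/\infty:=0$, the \emph{intersection cut} is
\begin{equation}\label{eq:ic}
  \sum_{j=1}^d\frac{\lambda_j(z)}{\alpha_j}\ \ge\ 1.
\end{equation}

\begin{theorem}\label{thm:ic}
  In this situation, assume that
  \begin{enumerate}[label=(\roman*)]
  \item $\pi_i(y_i^*,\cdot)$ and all $g_{i,k}(y_i^*,\cdot)$ are convex, and
  \item $g_{i,k}(y_i^*,\bar x_{-i})\notin(0,\varepsilon)$ for every $k$ and
    every NE $\bar x$.
  \end{enumerate}
  Then all $\alpha_j$ are positive and \eqref{eq:ic} is a non-NE-cut.
\end{theorem}
\begin{proof}
  Consider the convex function
  \[
    f(x,\eta):=\max\Big\{
      1+\frac{\pi_i(y_i^*,x_{-i})-\eta_i}{\eta_i^*-\Phi_i(x^*)},\
      \frac{g_{i,1}(y_i^*,x_{-i})}{\varepsilon},\dots,
      \frac{g_{i,m_i}(y_i^*,x_{-i})}{\varepsilon}\Big\},
  \]
  for which $S=\{f\le1\}$. At $z^*$, the first entry is $0$ and the others
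  are nonpositive, so $f(z^*)=0$. At the tuple of an NE $\bar x$, we have
  $f\ge1$. Indeed, if $y_i^*\in X_i(\bar x_{-i})$, then the first entry is
  at least~$1$. Otherwise, another entry is positive, and hence at
  least~$1$ by~(ii).

  Since $f(z^*+\alpha r_j)\le\alpha f(z^*+r_j)$ for $\alpha\in[0,1]$, we
  have $\alpha_j>0$. The cut \eqref{eq:ic} is linear and fails at~$z^*$.
  Let $z\in F_t$ be any point at which it fails. Choose
  $\beta_j\in(0,\alpha_j)$ so large that the weights
  $\theta_j:=\lambda_j(z)/\beta_j\ge0$ have sum $\theta<1$. Then
  $z^*+\beta_jr_j\in S$ and
  $z=(1-\theta)z^*+\sum_j\theta_j(z^*+\beta_jr_j)$. Jensen's inequality
  gives
  \[
    f(z)\ \le\ (1-\theta)f(z^*)+\sum_{j=1}^d\theta_jf(z^*+\beta_jr_j)
    \ \le\ \theta\ <\ 1,
  \]
  so $z$ is not an equilibrium tuple.
\end{proof}

\begin{remark}
  Theorem~\ref{thm:ic} contains the existence theorem of
  \citet[Section~4.2]{DHSS25a}. They assume (i) and that each value in (ii)
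  is integer or nonpositive, which implies (ii) for $\varepsilon=1$. Their
  constraints and cuts are linear, so $F_t$ is a polyhedron. Concavity of
  $\sum_i\pi_i$ serves there only to provide an optimal vertex, and both
  statements take such a vertex as given.

  Their special case is a pure-integer game with linear constraints in
  which each cost is linear and depends only on the player's own variables.
  Here (i) is clear, and (ii) holds for small $\varepsilon$ because $W$ is
  finite. For integral constraint data, one can take $\varepsilon=1$.
\end{remark}

\subsection{Finite Termination for GNEPs via the Fallback Strategy}
\label{sec:fallback}

The fallback strategy of \citet{DHSS25a} has a parameter $\rho>0$. A node
whose integer variables are not yet fixed uses arbitrary non-NE-cuts until
some integer profile $\xi$ has occurred in more than $\rho$ cut iterations.
The node is then branched so that one child has the box $\{\xi\}$ and the
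others cover exactly the remaining integer points. A node whose integer
variables are fixed uses only best-response cuts, which remain local to it.

\begin{assumption}\label{ass:fallback}
  For each $\xi\in W^\inte$, as $x$ ranges over
  $W(\xi):=\{x\in W:x^\inte=\xi\}$,
  \begin{enumerate}[label=(\roman*)]
  \item the set $X(x)$ does not change, and
  \item only finitely many sets $\BR(x)$ occur.
  \end{enumerate}
\end{assumption}

Given (i), condition (ii) holds whenever every player falls under one of
the two cases of Lemma~\ref{lem:classes} with $U=W(\xi)$.

\begin{theorem}\label{thm:fallback}
  Let Assumption~\ref{ass:fallback} hold, and let a non-NE-cut be available
  whenever a node with unfixed integer variables needs one. Then the B\&C
  method with the fallback strategy adds only non-NE-cuts and terminates
  with a correct answer.
\end{theorem}
\begin{proof}
  At a node with fixed integer variables, every NE $\bar x$ whose tuple
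  lies in $F_t$ has the same integer profile as $x^*$. So
  $y_i^*\in X_i(\bar x_{-i})$ by (i), and the best-response cuts are
  non-NE-cuts by Lemma~\ref{lem:key}(a). Since $W^\inte$ is finite,
  (ii) implies that $\BRcom$ is finite. By Lemma~\ref{lem:key}(b), such a
  node receives finitely many cuts. Any other node receives at most
  $(\rho+1)|W^\inte|$ cuts. Hence the method terminates, and
  Theorem~\ref{thm:correct} applies.
\end{proof}

\section{Conclusion}

Both termination theorems for the B\&C method rest on
inequality~\eqref{eq:key}, which does not use the structure of the game.
Constant strategy sets make best-response cuts valid, concavity in a
player's own variables limits her best-response sets, and convexity in the
rivals' variables lets Jensen's inequality produce a linear cut.

Our argument does not give termination with intersection cuts alone, since
these need not enforce \eqref{eq:key}. Some further hypothesis is necessary
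for that, because games with rational data can have only irrational
equilibria; see \citet{DHSS26} and \citet[Appendix~D]{DHSS25a}.

\end{document}
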